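# Triangulated quotient categories come from mutation pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhu proved that a mutation pair gives a triangulated quotient category. We replace this sufficient condition by a necessary and sufficient one. Let $\mathcal T$ be a Krull–Schmidt triangulated category and $\mathcal I$ an idempotent ideal, for instance the ideal of morphisms factoring through an arbitrary subcategory. Then $\mathcal T/\mathcal I$ admits a triangulated structure if and only if it has weak kernels and weak cokernels and all its monomorphisms and epimorphisms split. In that case it comes from a mutation pair, up to a semisimple factor. In particular, the required approximations exist automatically. The theorem extends to subquotients of extriangulated categories and of the right triangulated categories studied by Liu and Zhu.

## 1. Introduction

### 1.1. Setting

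Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $[\mathcal D]$ for the ideal of morphisms factoring through a subcategory $\mathcal D$. A column of morphisms is written $\langle f,a\rangle:X\to Y\oplus M$, and a row $[g,b]:Y\oplus M\to W$.

Throughout, $\mathcal Z$ is a subcategory of a category $\mathcal C$, and one of the following holds.

* **(E)** $\mathcal C$ is extriangulated [NP], with extension bifunctor $\mathbb E$. This includes triangulated and exact categories.
* **(R)** $\mathcal C$ is right triangulated, its shift $T$ is faithful, and $T|_{\mathcal Z}$ is full. We put $\mathbb E(W,X)=\mathcal C(W,TX)$.

A *triangle*
$$X\xrightarrow{u}B\xrightarrow{v}W\overset{\delta}{\dashrightarrow},\qquad \delta\in\mathbb E(W,X),$$
means an $\mathbb E$-triangle, respectively a right triangle, **with $X,B,W\in\mathcal Z$**. We call $u$ an *inflation*, $v$ a *deflation*, and $\delta$ the *class* of the triangle.

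Let $\mathcal D\subseteq\mathcal Z$. A *$\mathcal D$-mutation triangle* is a triangle $X\xrightarrow{\alpha}D\xrightarrow{\beta}X'\dashrightarrow$ in which $\alpha$ is a left and $\beta$ a right $\mathcal D$-approximation. We call $(\mathcal Z,\mathcal Z)$ a *$\mathcal D$-mutation pair* if every object of $\mathcal Z$ is the first term of such a triangle and the third term of such a triangle. This is the definition of [ZZ], and it is implied by that of [LZ].

Our standing hypothesis says that $\mathcal Z$ has cones and cocones after adding objects of $\mathcal D$.

**Definition.** The pair $(\mathcal Z,\mathcal D)$ is *admissible* if for every $f:X\to Y$ in $\mathcal Z$ there are $a:X\to D$ and $b:D'\to Y$, with $D,D'\in\mathcal D$, such that $\langle f,a\rangle$ is an inflation and $[f,b]$ is a deflation.

No approximation property is required. If $\mathcal Z=\mathcal C$ is triangulated, every $\mathcal D$ is admissible: take $D=D'=0$.

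### 1.2. Previously known results

Liu and Zhu [LZ, Theorem 3.11] work in a Krull–Schmidt right triangulated category satisfying a backward rotation axiom, their Assumption 2.10. They assume that $\mathcal Z$ is extension-closed, $\mathcal D$ is "factor-through-epic", $T|_{\mathcal Z}$ is full, and $(\mathcal Z,\mathcal Z)$ is a $\mathcal D$-mutation pair. They conclude that $\mathcal Z/[\mathcal D]$ is triangulated. This unifies constructions of Iyama–Yoshino [IY] and Jørgensen [J].

Zhou and Zhu [ZZ, Theorem 3.13] proved the corresponding theorem for extension-closed subcategories of extriangulated categories. Further sufficient conditions are due to Nakaoka [N], Lin–Wang [LW], Li [Li] and Iitsuka [Ii].

The best converses we know of are the following.

* Let $\mathcal T$ be a Hom-finite Krull–Schmidt triangulated category over an algebraically closed field, with a Serre functor, and let $\mathcal D$ be functorially finite. Then the canonical shift of $\mathcal T/[\mathcal D]$ is an equivalence if and only if $\tau\mathcal D=\mathcal D$, and in that case the quotient is triangulated [J, Theorem 2.3 of the arXiv version]. Zhang and Zhu [ZhZ] generalize this using approximations by ideals.
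* In an extriangulated category with Auslander–Reiten duality, let $\mathcal D$ be functorially finite and contain the projectives and injectives. Then the canonical structure on $\mathcal C/[\mathcal D]$ is triangulated if and only if $(\mathcal C,\mathcal C)$ is a $\mathcal D$-mutation pair [ZZ, Theorem 4.3].
* For Iitsuka's premutation triples, whose definition includes strong functorial finiteness, Zhou [Z, Theorem 1.1] proved in 2026 that the canonical structure is triangulated if and only if Iitsuka's condition (MT4) holds.

These results assume that approximations exist, and they test the particular shift functor built from them. They do not decide whether the quotient admits a triangulated structure at all.

### 1.3. The main theorem

Let $\mathcal Z$ be Krull–Schmidt, let $\mathcal I$ be an ideal of $\mathcal Z$, and put $\mathcal D=\{X:1_X\in\mathcal I\}$. Call an indecomposable $X\notin\mathcal D$ *isolated* if every nonzero morphism of $\mathcal Z/\mathcal I$ between $X$ and an indecomposable object, in either direction, is invertible. Put
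$$\mathcal D^+=\operatorname{add}\bigl(\mathcal D\cup\{\text{isolated objects}\}\bigr).$$

**Theorem 1.1.** *Let $\mathcal Z$ be Krull–Schmidt, let $\mathcal I=\mathcal I^2$, and assume that $(\mathcal Z,\mathcal D)$ is admissible. The following are equivalent.*

* *(a) The additive category $\mathcal Z/\mathcal I$ admits a triangulated structure.*
* *(b) $\mathcal Z/\mathcal I$ has weak kernels and weak cokernels, and all its monomorphisms and epimorphisms split.*
* *(c) $\mathcal I\subseteq[\mathcal D^+]$, and $(\mathcal Z,\mathcal Z)$ is a $\mathcal D^+$-mutation pair.*

*In this case $\mathcal Z/\mathcal I\simeq\mathcal Z/[\mathcal D^+]\times\mathcal S_0$ with $\mathcal S_0$ semisimple. The first factor is triangulated, with shift $\sigma$ given by mutation. The shift $\Sigma$ of any triangulated structure on $\mathcal Z/\mathcal I$ satisfies $\Sigma X\cong\sigma X$ for all $X$ in that factor.*

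Every ideal $[\mathcal D]$ is idempotent. So the theorem decides, for every subcategory $\mathcal D$ of every Krull–Schmidt triangulated category $\mathcal T$, whether $\mathcal T/[\mathcal D]$ can be triangulated. By Proposition 2.2, it also contains [LZ, Theorem 3.11] and [ZZ, Theorem 3.13].

The new points are these.

1. **The weakest possible hypothesis.** The mutation hypothesis is replaced by (b), which every triangulated category satisfies. The factor-through-epic condition is dropped. Extension-closedness and Assumption 2.10 are replaced by admissibility and faithfulness of $T$, both of which follow from the hypotheses of [LZ].
2. **A converse for arbitrary triangulations.** In (a), no compatibility with $\mathcal C$ is assumed. Neither Hom-finiteness nor Auslander–Reiten duality is needed.
3. **Automatic finiteness.** Functorial finiteness of $\mathcal D^+$ is a conclusion. So is the fact that $\mathcal I$ is generated by objects away from the semisimple factor.

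The main work is (b)⇒(c), in Section 3. The implication (c)⇒(a) adapts the known argument of [H, IY, LZ, ZZ]. We do not treat those premutation triples whose cones must be reflected back into $\mathcal Z$, as in simple-minded reduction, since they need not be admissible. Section 6 shows that admissibility, idempotence and the Krull–Schmidt property cannot be omitted.

## 2. Triangles and admissibility

For $\delta\in\mathbb E(W,X)$, we write $a\delta$ for its pushforward along $a$ and $\delta c$ for its pullback along $c$. A *morphism* of triangles $(u,v,\delta)\to(u',v',\delta')$ is a triple $(x,y,z)$ with $yu=u'x$, $zv=v'y$ and $x\delta=\delta'z$.

**Lemma 2.1.** *The following hold in both settings.*

**(T0)** *Triangles are closed under isomorphisms and finite direct sums. They include $X\xrightarrow{1}X\to0$ and $0\to X\xrightarrow{1}X$.*

**(T1)** *For a triangle $X\xrightarrow{u}B\xrightarrow{v}W\overset{\delta}{\dashrightarrow}$ and $U\in\mathcal Z$, these sequences are exact:*
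$$\mathcal Z(U,X)\to\mathcal Z(U,B)\to\mathcal Z(U,W)\to\mathbb E(U,X)\to\mathbb E(U,B),$$
$$\mathcal Z(W,U)\to\mathcal Z(B,U)\to\mathcal Z(X,U)\to\mathbb E(W,U)\to\mathbb E(B,U).$$

**(T2)** *Given two triangles, any pair $(x,y)$ with $yu=u'x$ extends to a morphism of triangles. So does any pair $(y,z)$ with $zv=v'y$.*

**(T3)** *Given triangles $(u,v,\delta)$, $(u',v',\delta')$ and $(u'u,v'',\delta'')$, there is a triangle $(d,e,v\delta')$ such that*
$$(1,u',d):(u,v,\delta)\to(u'u,v'',\delta''),\qquad (u,1,e):(u'u,v'',\delta'')\to(u',v',\delta')$$
*are morphisms of triangles.*

*Proof.* In case (E), these are the axioms and basic results of [NP, Definition 2.12 and §3]. In particular, (T1) is [NP, Corollary 3.12]. For (T3), use (ET4) and the uniqueness up to isomorphism of a triangle on a given inflation [NP, Corollary 3.6].

Consider case (R). For every $U\in\mathcal C$, the functor $\mathcal C(-,U)$ takes right triangles to long exact sequences [LZ, Proposition 2.2].

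For (T0), only direct sums need proof. Choose a right triangle on $u\oplus u'$. The morphism axiom gives a map to it from the direct sum of the two given triangles, equal to the identity on the first two terms. This map is invertible by the five lemma and Yoneda's lemma.

The second sequence in (T1) comes from the long exact sequences for $\mathcal C(-,U)$ and $\mathcal C(-,TU)$, since $T|_{\mathcal Z}$ is fully faithful.

For the first sequence, let $A\xrightarrow{x}A'\xrightarrow{y}A''$ be one of $(u,v)$, $(v,\delta)$, $(\delta,-Tu)$. It begins a right triangle, and $A\in\mathcal Z$. Suppose $c:U\to A'$ satisfies $yc=0$. Apply the morphism axiom to
$$U\to0\to TU\xrightarrow{-1}TU\qquad\text{and}\qquad A'\xrightarrow{y}A''\to TA\xrightarrow{-Tx}TA'.$$
We obtain $h:TU\to TA$ with $Tx\circ h=Tc$. By fullness $h=Th'$, and by faithfulness $xh'=c$.

The first half of (T2) is an axiom. For the second half, rotate both triangles once, apply that axiom, and use full faithfulness of $T|_{\mathcal Z}$. Finally, (T3) is the octahedral axiom. ∎

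**Proposition 2.2.** *The pair $(\mathcal Z,\mathcal D)$ is admissible in each of the following cases.*

1. *We are in case (E), $\mathcal Z$ is extension-closed, and every object of $\mathcal Z$ has an inflation to, and a deflation from, an object of $\mathcal D$.*
2. *The hypotheses of [LZ, Theorem 3.11] hold. These also imply (R).*

*Proof.* (1) The category $\mathcal Z$ is itself extriangulated. In such a category, $\langle f,a\rangle$ is an inflation whenever $a$ is, and dually [NP, Corollary 3.16].

(2) The functor $T$ is faithful by [LZ, Lemma 2.11], so (R) holds.

Let $X\xrightarrow{\alpha}D\to X'\xrightarrow{\gamma}TX$ be a mutation triangle, and let $g:X\to Y$ be a morphism in $\mathcal Z$. Let $P$ be a cone of $\langle\alpha,g\rangle$. The octahedral axiom for
$$X\xrightarrow{\langle1,g\rangle}X\oplus Y\xrightarrow{\alpha\oplus1}D\oplus Y$$
gives a right triangle
$$Y\to P\to X'\xrightarrow{-g\gamma}TY.\tag{2.1}$$
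By extension-closedness $P\in\mathcal Z$. Hence $\langle g,\alpha\rangle$ is an inflation.

Now let $f:X\to Y$, and choose mutation triangles
$$X_1\to D_X\xrightarrow{\beta_X}X\xrightarrow{\gamma_X}TX_1,\qquad Y_1\to D_Y\xrightarrow{\beta_Y}Y\xrightarrow{\gamma_Y}TY_1.$$
Since $f\beta_X$ factors through $\beta_Y$, we have $\gamma_Yf\beta_X=0$. By (T1), $\gamma_Yf=-g\gamma_X$ for some $g:X_1\to Y_1$. Then (2.1) gives a right triangle $Y_1\to K\to X\xrightarrow{\gamma_Yf}TY_1$ with $K\in\mathcal Z$. Rotating twice shows that $TK$ is a cone of $\gamma_Yf$.

The octahedral axiom for $D_Y\xrightarrow{\langle0,1\rangle}X\oplus D_Y\xrightarrow{[f,\beta_Y]}Y$ shows that $[f,\beta_Y]$ and $\gamma_Yf$ have isomorphic cones. So there is a right triangle
$$X\oplus D_Y\xrightarrow{[f,\beta_Y]}Y\to TK\to T(X\oplus D_Y).$$
Its last map is $-Tk$ for some $k$, by fullness. Assumption 2.10 of [LZ] says precisely that such a right triangle can be rotated backwards. Hence $[f,\beta_Y]$ is a deflation. ∎

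## 3. Constructing the mutation triangles

In this section $\mathcal Z,\mathcal I,\mathcal D$ are as in Theorem 1.1. Put $\mathcal S=\mathcal Z/\mathcal I$, and write $\bar f$ for the image of $f$ in $\mathcal S$. The only facts about triangles that we use are (T0)–(T2) and admissibility. These are self-dual, so the dual of each statement also holds.

The category $\mathcal S$ is Krull–Schmidt. Its indecomposables are the indecomposables of $\mathcal Z$ outside $\mathcal D$. Call an object *reduced* if it has no nonzero summand in $\mathcal D$. We use two standard facts.

* Every object of $\mathcal S$ is isomorphic to a reduced one. If $X$ is reduced, then $\mathcal I(X,X)\subseteq\operatorname{rad}\operatorname{End}(X)$. Hence a morphism between reduced objects that is invertible in $\mathcal S$ is invertible in $\mathcal Z$.
* A morphism $g$ is *left minimal* if $hg=g$ forces $h$ to be invertible. In a Krull–Schmidt category, every morphism has the form $\langle g,0\rangle$ with $g$ left minimal; see [KS, §1]. Thus weak cokernels, when they exist, can be chosen left minimal. Dually, weak kernels can be chosen right minimal.

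Since $\mathcal I=\mathcal I^2$, every morphism in $\mathcal I$ is a composite of two morphisms in $\mathcal I$. Indeed, a finite sum of composites is a single composite through a direct sum.

Call $u:X\to B$ *$\mathcal I$-monic* if every $c\in\mathcal I(X,A)$ factors through $u$. Writing $c=c_2c_1$ with $c_1,c_2\in\mathcal I$, and factoring $c_1$ through $u$, we then obtain
$$c=c'u\quad\text{with }c'\in\mathcal I.\tag{3.1}$$

Call $u$ *good* if it is $\mathcal I$-monic and $\mathbb E(D,u)$ is injective for all $D\in\mathcal D$. By (3.1), composites of good morphisms are good. If $u$ is good, so is $u\oplus1_M$. If $ju$ is good, so is $u$.

The key lemma turns minimality in the quotient into a factorization property in $\mathcal Z$.

**Lemma 3.1.** *Let $K\xrightarrow{k}Y\oplus M\xrightarrow{[g,b]}W\overset{\delta}{\dashrightarrow}$ be a triangle with $W$ reduced. Let $t:X\to K$ satisfy $kt=\langle f,a\rangle$, where $a\in\mathcal I$ and $\bar g$ is a left minimal weak cokernel of $\bar f$. Then every $c:K\to A$ with $ct\in\mathcal I$ factors through $k$.*

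*Proof.* By admissibility there is a triangle
$$X\xrightarrow{\langle f,a,ct,a'\rangle}Y\oplus M\oplus A\oplus D\xrightarrow{q}P\overset{\eta}{\dashrightarrow},\qquad D\in\mathcal D.$$
Let $q_Y$ be the restriction of $q$ to $Y$. Since $a,ct,a'\in\mathcal I$, we have $\bar q_Y\bar f=0$. Hence $\bar q_Y=\bar s\bar g$ for some $s:W\to P$.

Apply (T2) to $t$ and the projection onto $Y\oplus M$. This gives $p:P\to W$ with
$$pq_Y=g,\qquad t\eta=\delta p.$$
Then $\bar p\bar s\bar g=\bar g$, so $\bar p\bar s$ is invertible. As $W$ is reduced, $ps$ is invertible in $\mathcal Z$.

The morphism $ct$ factors through the inflation of the triangle with class $\eta$. Therefore $c\delta p=ct\eta=0$. Pulling back along $s(ps)^{-1}$ gives $c\delta=0$. By (T1), $c$ factors through $k$. ∎

We also need the dual statement.

**Lemma 3.1′.** *Let $X\xrightarrow{\langle f,a\rangle}Y\oplus M\xrightarrow{q}P\dashrightarrow$ be a triangle with $X$ reduced. Let $p:P\to W$ satisfy $pq=[g,b]$, where $b\in\mathcal I$ and $\bar f$ is a right minimal weak kernel of $\bar g$. Then every $c:A\to P$ with $pc\in\mathcal I$ factors through $q$.*

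**Proposition 3.2.** *Suppose that $\mathcal S$ has weak kernels and weak cokernels, and that its epimorphisms split. Let $X$ be indecomposable and let $f:X\to Y$ satisfy $\bar f\ne0$. Then there is a good morphism $\langle f',a'\rangle:X\to Y\oplus M'$ with $\bar f'=\bar f$ and $a'\in\mathcal I$.*

*Proof.* Choose $g:Y\to W$, with $W$ reduced, such that $\bar g$ is a left minimal weak cokernel of $\bar f$. Choose $f_0:X_0\to Y$, with $X_0$ reduced, such that $\bar f_0$ is a right minimal weak kernel of $\bar g$. Then $\bar f=\bar f_0\bar e$ for some $e:X\to X_0$.

*Step 1: lifting to $\mathcal Z$.* Since $gf_0\in\mathcal I=\mathcal I^2$, there are $a:X_0\to M$ and $b:M\to W$, both in $\mathcal I$, with $gf_0+ba=0$. By admissibility we may add an object of $\mathcal D$ to $M$, extending $a$ by zero, so that there is a triangle
$$K\xrightarrow{k=\langle k_Y,k_M\rangle}Y\oplus M\xrightarrow{[g,b]}W\dashrightarrow.$$
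By (T1), $\langle f_0,a\rangle=kt_0$ for some $t_0:X_0\to K$.

Since $b\in\mathcal I$, we have $\bar g\bar k_Y=0$. So $\bar k_Y=\bar f_0\bar r_0$ for some $r_0:K\to X_0$, and then $\bar f_0\bar r_0\bar t_0=\bar f_0$. As $\bar f_0$ is right minimal and $X_0$ is reduced, $r_0t_0$ is invertible. Hence there is $r:K\to X_0$ with $rt_0=1$.

*Step 2: every $c:X_0\to A$ with $ce\in\mathcal I$ factors through $\langle f_0,a\rangle$.* Apply Lemma 3.1 with $t=t_0e$. This is allowed because $kt=\langle f_0e,ae\rangle$ and $\bar f_0\bar e=\bar f$. Since $(cr)t=ce\in\mathcal I$, we get $cr=c'k$ for some $c'$. Thus
$$c=crt_0=c'\langle f_0,a\rangle.$$
In particular, $\langle f_0,a\rangle$ is $\mathcal I$-monic.

*Step 3: $e$ is invertible.* Suppose $\bar c\bar e=0$. By Step 2, $\bar c=\bar h\bar f_0$ for some $h:Y\to A$. Then $\bar h\bar f=\bar c\bar e=0$, so $\bar h$ factors through $\bar g$. It follows that $\bar c=0$.

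So $\bar e$ is an epimorphism, and it splits by hypothesis. In $\mathcal S$, the object $X$ is indecomposable and $X_0\ne0$, so $\bar e$ is invertible. Both objects are reduced, so $e$ is invertible.

*Step 4: the condition on extensions.* By admissibility choose a triangle
$$X_0\xrightarrow{u_0=\langle f_0,a,a_1\rangle}Y\oplus M\oplus D_1\xrightarrow{q}P\dashrightarrow,\qquad D_1\in\mathcal D.$$
By Step 2, $u_0$ is $\mathcal I$-monic. Since $[g,b,0]u_0=0$, we have $[g,b,0]=pq$ for some $p$. Lemma 3.1′ shows that every morphism $D\to P$ with $D\in\mathcal D$ factors through $q$. By (T1), $\mathbb E(D,u_0)$ is injective.

Hence $u_0$ is good, and $u_0e$ is the required morphism. ∎

The next lemma holds in any Krull–Schmidt category.

**Lemma 3.3.** *Suppose that epimorphisms split in $\mathcal S$, and let $X$ be a non-isolated indecomposable of $\mathcal S$. Then there are nonzero morphisms $X\xrightarrow{\bar f}Y\xrightarrow{\bar g}W$ with $Y$ indecomposable and $\bar g\bar f=0$.*

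*Proof.* Suppose every nonzero morphism from $X$ to an indecomposable is invertible. As $X$ is not isolated, there is a nonzero non-invertible $h:U\to X$ with $U$ indecomposable. If $ch=0$, then each component of $c$ with indecomposable target is non-invertible, hence zero. So $h$ is an epimorphism. It splits and is therefore invertible, a contradiction.

Thus there is a nonzero non-invertible $\bar f:X\to Y$ with $Y$ indecomposable. It is not a split epimorphism, so it is not an epimorphism. This provides $\bar g$. ∎

**Proposition 3.4.** *Suppose that $\mathcal S$ has weak kernels and weak cokernels, and that its epimorphisms split. Then every non-isolated indecomposable $X\notin\mathcal D$ begins a $\mathcal D$-mutation triangle whose inflation is $\mathcal I$-monic. In particular, $\mathcal I(X,-)\subseteq[\mathcal D]$.*

*Proof.* Take $\bar f,\bar g$ from Lemma 3.3, with $Y$ indecomposable in $\mathcal Z$. Proposition 3.2 gives good morphisms
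$$u=\langle f',a\rangle:X\to Y\oplus M,\qquad u'=\langle g',a'\rangle:Y\to W\oplus M',$$
with $\bar f'=\bar f$, $\bar g'=\bar g$ and $a,a'\in\mathcal I$. The composite
$$w=(u'\oplus1_M)u=\langle g'f',a'f',a\rangle:X\to N,\qquad N=W\oplus M'\oplus M,$$
is good and belongs to $\mathcal I$. By (3.1), $w=iw$ for some $i\in\mathcal I(N,N)$.

Write $N=N_1\oplus D_0$ with $N_1$ reduced and $D_0\in\mathcal D$, and correspondingly $w=\langle w_1,w_0\rangle$. The $N_1$-component of $w=iw$ reads
$$(1-i_{11})w_1=i_{10}w_0.$$
Since $N_1$ is reduced, $1-i_{11}$ is invertible. Hence $w$ factors through $w_0:X\to D_0$.

By admissibility there is a triangle
$$X\xrightarrow{\alpha=\langle w_0,a''\rangle}D_0\oplus D_1\xrightarrow{\beta}X'\overset{\gamma}{\dashrightarrow},\qquad D_1\in\mathcal D.$$
As $w$ factors through $\alpha$, the morphism $\alpha$ is good. In particular it is $\mathcal I$-monic, and so it is a left $\mathcal D$-approximation.

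Let $b:D\to X'$ with $D\in\mathcal D$. Then $\alpha(\gamma b)=0$, and $\mathbb E(D,\alpha)$ is injective. So $\gamma b=0$, and $b$ factors through $\beta$. Thus $\beta$ is a right $\mathcal D$-approximation. ∎

## 4. From mutation pairs to triangulations

We now check that the classical construction [H, IY, LZ, ZZ] works under our hypotheses. The octahedron used for rotation is the one used in [Li, §3].

**Proposition 4.1.** *If $(\mathcal Z,\mathcal D)$ is admissible and $(\mathcal Z,\mathcal Z)$ is a $\mathcal D$-mutation pair, then $\mathcal S=\mathcal Z/[\mathcal D]$ is triangulated. Its shift $\sigma$ sends the first term of a mutation triangle to the third.*

*Proof.* Define a subbifunctor of $\mathbb E$ by
$$\mathbb F(W,X)=\{\delta\in\mathbb E(W,X): a\delta=0\text{ for all }a:X\to D\text{ with }D\in\mathcal D\}.$$
By (T1), a triangle has class in $\mathbb F$ exactly when its inflation is $[\mathcal D]$-monic.

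*The shift.* Let $X\xrightarrow{\alpha}D\xrightarrow{\beta}X'\overset{\gamma}{\dashrightarrow}$ be a mutation triangle. By (T1), there is a bijection
$$\mathcal S(W,X')\to\mathbb F(W,X),\qquad\bar c\mapsto\gamma c.\tag{4.1}$$
Indeed, $\gamma c=0$ exactly when $c$ factors through $\beta$, that is, when $c\in[\mathcal D]$. The map is surjective because $\alpha\delta=0$ for $\delta\in\mathbb F(W,X)$.

It follows that elements of $\mathbb F$ are also killed by pullback along morphisms in $[\mathcal D]$. The second sequence of (T1) then gives a bijection
$$\mathcal S(X,Y)\to\mathbb F(X',Y),\qquad\bar f\mapsto f\gamma.\tag{4.2}$$

For each $X$, fix a mutation triangle $X\xrightarrow{\alpha_X}D_X\xrightarrow{\beta_X}\sigma X\overset{\gamma_X}{\dashrightarrow}$. For $\delta\in\mathbb F(W,X)$, let $\hat\delta\in\mathcal S(W,\sigma X)$ correspond to $\delta$ under (4.1). Put $\sigma\bar f=\widehat{f\gamma_X}$. Then
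$$\widehat{f\delta c}=\sigma\bar f\circ\hat\delta\circ\bar c.\tag{4.3}$$
So $\sigma$ is an additive functor, and it is fully faithful by (4.1) and (4.2). Every $X'$ ends a mutation triangle $X\to D\to X'$, and then $X'$ and $\sigma X$ both represent $\mathbb F(-,X)$. Hence $\sigma$ is an equivalence.

Declare a sequence distinguished if it is isomorphic to
$$X\xrightarrow{\bar u}B\xrightarrow{\bar v}W\xrightarrow{\hat\delta}\sigma X$$
for a triangle $(u,v,\delta)$ with $\delta\in\mathbb F(W,X)$. By (4.3), morphisms of such triangles induce morphisms of distinguished triangles.

*Existence.* The trivial triangles are distinguished by (T0). For $f:X\to Y$, admissibility gives an inflation $\langle f,\alpha_X,a\rangle$ with $a$ mapping to an object of $\mathcal D$. It is $[\mathcal D]$-monic, and it is isomorphic to $\bar f$ in $\mathcal S$.

*Morphisms.* Let $u,u'$ be $[\mathcal D]$-monic inflations, and suppose $\bar y\bar u=\bar u'\bar x$. Then $yu-u'x=y'u$ for some $y'\in[\mathcal D]$. Apply (T2) to $(x,y-y')$.

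*Rotation.* Let $(u,v,\delta)$ have class in $\mathbb F$, and write $\alpha_X=nu$. By (T0) we have triangles
$$X\xrightarrow{\langle1,u\rangle}X\oplus B\xrightarrow{[-u,1]}B\quad\text{with class }0,$$
$$X\oplus B\xrightarrow{\alpha_X\oplus1}D_X\oplus B\xrightarrow{[\beta_X,0]}\sigma X\quad\text{with class }\langle1,0\rangle\gamma_X,$$
$$X\xrightarrow{\langle\alpha_X,u\rangle}D_X\oplus B\xrightarrow{\left(\begin{smallmatrix}1&-n\\0&v\end{smallmatrix}\right)}D_X\oplus W\quad\text{with class }\delta[0,1].$$
Then (T3) gives a triangle $B\xrightarrow{d}D_X\oplus W\xrightarrow{e}\sigma X$ with class $-u\gamma_X\in\mathbb F(\sigma X,B)$. The compatibilities in (T3) give $d=\langle-n,v\rangle$ and $\gamma_Xe=\delta[0,1]$. The associated distinguished triangle is therefore isomorphic to
$$B\xrightarrow{\bar v}W\xrightarrow{\hat\delta}\sigma X\xrightarrow{-\sigma\bar u}\sigma B.$$

*Octahedra.* Up to isomorphism, two composable morphisms of $\mathcal S$ are represented by composable $[\mathcal D]$-monic inflations $u,u'$. By admissibility, $\langle u'u,a\rangle$ is an inflation for some $a:X\to D$ with $D\in\mathcal D$. Since $a$ factors through $u'u$, (T0) shows that $\langle u'u,0\rangle$ is an inflation.

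After replacing $u'$ by $\langle u',0\rangle$, all of $u,u',u'u$ are $[\mathcal D]$-monic inflations. Now (T3) gives a triangle with class $v\delta'$ in $\mathbb F$, together with two morphisms of triangles. By (4.3), their images form the required octahedron. This suffices, because the preceding axioms make the distinguished triangle on a given morphism unique up to isomorphism.

Thus $\mathcal S$ is right triangulated and its shift is an equivalence, so it is triangulated. ∎

## 5. Proof of the main theorem and consequences

Let $\mathcal S=\mathcal Z/\mathcal I$. Let $\mathcal S_0$ and $\mathcal S_1$ be the additive closures of its isolated and non-isolated indecomposables, respectively. There are no nonzero morphisms between them. Hence
$$\mathcal S\simeq\mathcal S_1\times\mathcal S_0,\qquad\mathcal S_1\simeq\mathcal Z/\mathcal J,\qquad\text{where }\mathcal J=\mathcal I+[\mathcal D^+].\tag{5.1}$$

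The category $\mathcal S_0$ is a direct sum of categories of finite-dimensional vector spaces over division rings $\Delta$. Each summand is the stable module category of $\Delta[\varepsilon]/(\varepsilon^2)$. So $\mathcal S_0$ admits a triangulated structure.

**Proof of Theorem 1.1.** The implication (a)⇒(b) is standard.

(b)⇒(c). The ideal $\mathcal J$ is idempotent, and $\{X:1_X\in\mathcal J\}=\mathcal D^+$. The pair $(\mathcal Z,\mathcal D^+)$ is admissible because $\mathcal D\subseteq\mathcal D^+$. By (5.1), $\mathcal Z/\mathcal J$ satisfies (b) and has no isolated objects.

Apply Proposition 3.4 and its dual to $\mathcal J$. Every indecomposable $X\notin\mathcal D^+$ begins a $\mathcal D^+$-mutation triangle and ends one, and $\mathcal J(X,-)\subseteq[\mathcal D^+]$. For $X\in\mathcal D^+$ the same statements hold, using the trivial triangles. Taking direct sums proves (c).

(c)⇒(a). Here $\mathcal J=[\mathcal D^+]$. By Proposition 4.1, $\mathcal S_1$ is triangulated, and hence so is $\mathcal S_1\times\mathcal S_0$.

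It remains to compare shifts. Let $X$ be a non-isolated indecomposable, and take $\bar f:X\to Y$ from Lemma 3.3. In any triangulated structure on $\mathcal S$, complete it to a distinguished triangle
$$X\xrightarrow{\bar f}Y\xrightarrow{g}C\xrightarrow{h}\Sigma X.$$
Since $\bar f$ is not a split monomorphism, $h\neq0$. As $\Sigma X$ is indecomposable, $h$ is left minimal.

The map $g$ is left minimal too. Otherwise some nonzero split epimorphism out of $C$ kills $g$, and so factors through $h$. Since $\Sigma X$ is indecomposable, $h$ would then be a split epimorphism, which forces $\Sigma\bar f=0$.

Thus $\Sigma X$ is obtained from $\bar f$ by taking a left minimal weak cokernel twice. These are unique up to isomorphism. So $\Sigma X$ does not depend on the triangulation, and $\Sigma X\cong\sigma X$. ∎

**Corollary 5.1.** *Let $\mathcal Z$ be Krull–Schmidt, $(\mathcal Z,\mathcal D)$ admissible, and $\mathcal D$ functorially finite in $\mathcal Z$. Then $\mathcal Z/[\mathcal D]$ admits a triangulated structure if and only if all its monomorphisms and epimorphisms split.*

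*Proof.* Given $f:X\to Y$, choose a triangle with inflation $u=\langle f,\alpha,a\rangle$ and deflation $v$, where $\alpha$ is a left $\mathcal D$-approximation and $a$ maps to an object of $\mathcal D$. If $\bar c\bar u=0$, then $cu=c'u$ with $c'\in[\mathcal D]$, so $c-c'$ factors through $v$. Thus $\bar v$ gives a weak cokernel of $\bar f$. Weak kernels are dual. Now apply Theorem 1.1. ∎

The next corollary removes from Jørgensen's theorem both the finiteness hypothesis on $\mathcal D$ and the restriction to the canonical structure.

**Corollary 5.2.** *Let $\mathcal T$ be a Hom-finite Krull–Schmidt triangulated category over an algebraically closed field, with a Serre functor. Let $\mathcal D$ be any subcategory. Then $\mathcal T/[\mathcal D]$ admits a triangulated structure if and only if $\mathcal D^+$ is functorially finite and $\tau\mathcal D^+=\mathcal D^+$.*

*Proof.* Sufficiency follows from Jørgensen's theorem, stated in §1.2, and (5.1). Conversely, Theorem 1.1 shows that $\mathcal D^+$ is functorially finite and that the canonical shift of $\mathcal T/[\mathcal D^+]$ is an equivalence. Jørgensen's theorem then gives $\tau\mathcal D^+=\mathcal D^+$. ∎

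For abelian categories, admissibility need not be assumed.

**Corollary 5.3.** *Let $\mathcal A$ be a Krull–Schmidt abelian category and $\mathcal D$ any subcategory. Then $\mathcal A/[\mathcal D]$ admits a triangulated structure if and only if $(\mathcal A,\mathcal A)$ is a $\mathcal D^+$-mutation pair.*

*Proof.* Sufficiency follows from Propositions 2.2(1) and 4.1 together with (5.1).

Conversely, suppose $\mathcal A/[\mathcal D]$ is triangulated. Its direct factor $\mathcal S_1=\mathcal A/[\mathcal D^+]$ satisfies (b) and has no isolated objects, and each of its morphisms is a weak kernel. By Theorem 1.1, it suffices to show that $(\mathcal A,\mathcal D^+)$ is admissible. Bars now denote images in $\mathcal S_1$.

Let $X$ be indecomposable and let $f:X\to Y$ satisfy $\bar f\ne0$. Choose $h$ such that $\bar f$ is a weak kernel of $\bar h$. Write $hf+ba=0$ with $a:X\to D$ and $D\in\mathcal D^+$. Then $\langle f,a\rangle=kt$, where $k=\langle k_Y,k_D\rangle$ is the kernel of $[h,b]$.

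We have $\bar k_Y=\bar f\bar r$ for some $r$, so $\bar f(1-\bar r\bar t)=0$. Since $\operatorname{End}(X)$ is local and $\bar f\neq0$, the morphism $rt$ is invertible. Hence $\langle f,a\rangle$ is a monomorphism in $\mathcal A$.

Now let $X\notin\mathcal D^+$ be indecomposable. Apply this construction to both morphisms of Lemma 3.3, and compose as in Proposition 3.4. We obtain a monomorphism out of $X$ that lies in $[\mathcal D^+]$. So every object embeds in an object of $\mathcal D^+$. Dually, every object is a quotient of one. Proposition 2.2(1) gives admissibility. ∎

## 6. Sharpness

Let $\mathbf k$ be an algebraically closed field and $R=\mathbf k[x]/(x^3)$.

**Example 6.1 ($\mathcal D^+$ cannot be replaced by $\mathcal D$).** In $\mathcal T=D^b(\operatorname{mod}\mathbf kA_2)$, let $\mathcal D$ be the additive closure of all indecomposables but one. Then $\mathcal T/[\mathcal D]\simeq\operatorname{mod}\mathbf k$ admits a triangulated structure. But $\tau\mathcal D\ne\mathcal D$. By Proposition 4.1 and Jørgensen's theorem, $(\mathcal T,\mathcal T)$ is not a $\mathcal D$-mutation pair.

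**Example 6.2 (admissibility is needed).** Take $\mathcal Z=\operatorname{proj}R$ with the split exact structure, and $\mathcal I=0$. Since $R$ is artinian and self-injective, (b) holds.

Suppose $\mathcal Z$ were triangulated. Then $\Sigma R\cong R$, and $\Sigma x$ generates the radical. A distinguished triangle $R\xrightarrow{x}R\to C\to\Sigma R$ would give an exact sequence
$$0\to\operatorname{coker}x\to C\to\ker\Sigma x\to0.$$
So the free module $C$ would have length $2$, which is impossible. In particular, (b)⇒(a) is not a formal property of Krull–Schmidt categories.

**Example 6.3 (idempotence is needed).** The indecomposables of $\mathcal T=D^b(\operatorname{mod}\mathbf kA_4)$ form the mesh category of $\mathbb ZA_4$ [H]. Let $\mathcal I$ be generated by all arrows between the two middle $\tau$-orbits. The remaining arrows and relations are those of two copies of $\mathbb ZA_2$. Hence
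$$\mathcal T/\mathcal I\simeq D^b(\operatorname{mod}\mathbf kA_2)\times D^b(\operatorname{mod}\mathbf kA_2).$$
Thus (a) holds. But $\mathcal D^+=0$ and $\mathcal I\ne0$, so (c) fails.

**Example 6.4 (the Krull–Schmidt property is needed).** Let $\mathcal T$ be the stable category of all $R$-modules. Let $\mathcal D$ be the thick subcategory of objects isomorphic to finite-dimensional modules. Every object of $\mathcal T$ is isomorphic to $(V_1\otimes M_1)\oplus(V_2\otimes M_2)$, where $M_i=\mathbf k[x]/(x^i)$ and the $V_i$ are vector spaces.

Let $s:X\to Y$ have cone $C\in\mathcal D$. The map $Y\to C$ vanishes on a summand of $Y$ whose complement lies in $\mathcal D$. So $\bar s$ is a split epimorphism in $\mathcal T/[\mathcal D]$. If $sc$ factors through some $D\to Y$ with $D\in\mathcal D$, then $c$ factors through the homotopy pullback of $s$ and $D\to Y$, which lies in $\mathcal D$. So $\bar s$ is also a monomorphism, and hence invertible.

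By the universal properties, $\mathcal T/[\mathcal D]$ is the Verdier quotient of $\mathcal T$ by $\mathcal D$, so it is triangulated. It has no indecomposable objects, so $\mathcal D^+=\mathcal D$. However, $M_1^{(\mathbb N)}$ has no right $\mathcal D$-approximation, because $\mathcal T(M_1,M_1^{(\mathbb N)})$ is infinite-dimensional. Thus (a) holds and (c) fails.

## References

[H] D. Happel, *Triangulated categories in the representation theory of finite-dimensional algebras*, London Math. Soc. Lecture Note Ser. 119, 1988.

[Ii] R. Iitsuka, *Triangulated structures induced by mutations*, arXiv:2406.19625.

[IY] O. Iyama and Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008), 117–168.

[J] P. Jørgensen, *Quotients of cluster categories*, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 65–81; arXiv:0705.1117.

[KS] H. Krause and M. Saorín, *On minimal approximations of modules*, Contemp. Math. 229 (1998), 227–236.

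[Li] Z.-W. Li, *The triangulation of the subfactor categories of additive categories with suspensions*, arXiv:1510.02258.

[LW] Z. Lin and M. Wang, *Mutation pairs and triangulated quotients*, arXiv:1401.0275.

[LZ] Y. Liu and B. Zhu, *Triangulated quotient categories*, Comm. Algebra 41 (2013), 3720–3738; arXiv:1204.2024.

[N] H. Nakaoka, *Frobenius condition on a pretriangulated category, and triangulation on the associated stable category*, arXiv:1006.1033.

[NP] H. Nakaoka and Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019), 117–193.

[Z] P. Zhou, *A characterization of triangulated structures induced by premutation triples*, arXiv:2610.00135.

[ZhZ] Y. Zhang and B. Zhu, *Ideal mutations in triangulated categories and generalized Auslander–Reiten theory*, arXiv:2206.09400.

[ZZ] P. Zhou and B. Zhu, *Triangulated quotient categories revisited*, J. Algebra 502 (2018), 196–232; arXiv:1608.00297.
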